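\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gh}{\mathbf{h}}
\newcommand{\gR}{\mathbf{R}}
\newcommand{\gT}{\mathbf{T}}
\newcommand{\bsg}{{\boldsymbol{\gamma}}}
\newcommand{\bsa}{{\boldsymbol{\alpha}}}
\newcommand{\et}{^{\star}}
\newcommand{\ot}{{\overline\theta}}

\begin{document}

\title[Model selection without the logarithmic factor]{Model selection in exponential families without the logarithmic factor}
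\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given independent pairs $(W_1,Y_1),\ldots,(W_n,Y_n)$, we estimate the conditional distributions of $Y_i$ given $W_i$ under a Hellinger-type loss, using a countable collection of possibly misspecified models. The oracle inequality of Chen (2022) charges $V[1+\log_+(n/V)]$ for a VC-subgraph model of dimension $V$ in a one-parameter exponential family. We prove an oracle inequality that keeps this term for such models and charges only $d$ for any model whose log-likelihood is concave in a $d$-dimensional parameter. Nothing is assumed about the covariates, the size of the parameter or the Fisher information. In particular, every generalized linear model with canonical link can be estimated robustly at the rate $d/n$ in squared Hellinger distance. The same holds for multi-parameter exponential families and for linear regression with log-concave errors. Lower bounds show that both complexity terms are of the optimal order and that concavity cannot be relaxed to quasi-concavity. The proof applies Helly's theorem to the likelihoods of a small number of random blocks.
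\end{abstract}

\maketitle

\section{Introduction}

Consider independent pairs $X_i=(W_i,Y_i)$, $1\le i\le n$, and the problem of recovering the conditional distribution of $Y_i$ given $W_i$. Logistic, Poisson and Gaussian regression postulate that it lies in a one-parameter exponential family, with parameter $\bsg\et(W_i)$. We allow this postulate to be wrong and the laws of the $W_i$ to be arbitrary and unknown. The loss is a sum of $n$ squared Hellinger distances, so a bound of order $d$ corresponds to the rate $d/n$ for i.i.d.\ data.

Building on the $\rho$-estimators of \citet{BBS} and \citet{BB}, \citet{BC} treated this problem for one VC-subgraph class of regression functions. \citet{Chen} extended their result to a countable collection of classes. Her Theorem~1 bounds the loss by the best sum of an approximation error, a weight, and the term $V[1+\log_+(n/V)]$, where $V$ is the VC dimension. Even for a generalized linear model with $d$ coefficients, this gives $d\log(en/d)$ rather than $d$. The recent minimum-distance estimators of \citet{CL} for densities also rest on VC dimensions and also lose logarithmic factors.

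The bounds without a logarithm that we know of need more structure. \citet{Rig} works with a fixed design and bounded variances. For logistic regression, the bounds of \citet{MG} involve the norms of the parameter and of the covariates, and those of \citet{CLM} require a regular design. The method of \citet{Bir} needs a bound on the local entropy of the model. \citet{CLMQZ} proved such a bound for mixtures of finitely many known densities and obtained the optimal rate there. In regression, however, the distance depends on the unknown design, and the local entropy can be infinite. This already happens for $Y=\theta W+\mathcal N(0,1)$ with $W$ a Bernoulli variable. Finally, \citet{CPZ} showed that the log-likelihood ratio statistic of logistic regression is of order $d\log(en/d)$ in the worst case when $3\le d\le n$. One might therefore expect the logarithm to be the price of an arbitrary design. We show that for estimation it is not.

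\subsection{Our contributions}
\begin{enumerate}[label=(\roman*)]
\item Theorem~\ref{main} is an oracle inequality over collections that may contain both the models of \citet{Chen} and models with a concave log-likelihood. For the former it gives her bound, up to a numerical factor. For the latter the complexity term is the number of parameters.
\item The concave models need not come from a one-parameter exponential family, and no VC or entropy condition is imposed on them.
\item Theorem~\ref{lower} shows that neither complexity term can be reduced. The logarithm is needed as soon as a linear model of dimension three is truncated to an interval.
\item We deduce bounds for variable selection and for adaptation to anisotropic Besov spaces in which no factor $\log n$ appears.
\end{enumerate}

The construction uses several known ideas. Our pilot estimator is a median-of-means tournament \citep{LM,LL}, and \citet{Dep} used blocks together with VC dimensions to obtain bounds free of logarithms. The use of Helly's theorem to compress a convex program, followed by a union bound, comes from \citet{LW} and \citet{CC}. See \citet{BHMZ} for optimal bounds in noiseless classification by half-spaces, and \citet{CPZ} for a quantitative Helly argument on blocks in bivariate logistic regression. Passing from compression to a finite list and then to tests is the scheme of \citet{Ash}. Our last step resembles the majority of three of \citet{AHLZ}. The new ingredient is Proposition~\ref{list}, which compresses the level sets of block likelihoods at levels that are unknown, but can be guessed with two bits per block.

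Section~\ref{setting} fixes the framework. Section~\ref{estimation} contains the procedure and the main theorem, and Section~\ref{optimality} the lower bounds. Sections~\ref{besov}--\ref{beyond} give applications. The proofs are in the appendices.

\section{The statistical setting}\label{setting}

The $X_i$ take values in a measurable product space $\sW\times\sY$, where the $\sigma$-algebra of $\sY$ is countably generated. We write $P_{W_i}$ for the law of $W_i$ and $R_i\et(w)$ for the conditional law of $Y_i$ given $W_i=w$, and set $\gR\et=(R_1\et,\ldots,R_n\et)$. The Hellinger distance is given by $h^2(P,Q)=\frac12\int(\sqrt{dP}-\sqrt{dQ})^2$. As in \citet{Chen}, each $R_i\et$ is Borel measurable for this distance. For two kernels $R,Q$ from $\sW$ to $\sY$, let
\[
h_i^2(R,Q)=\int_{\sW}h^2\big(R(w),Q(w)\big)\,dP_{W_i}(w).
\]
This is also the squared Hellinger distance between the joint laws $R\cdot P_{W_i}$ and $Q\cdot P_{W_i}$. The loss of a kernel $Q$ and the approximation error of a set $\sQ$ of kernels are
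\[
\gh^2(\gR\et,Q)=\sum_{i=1}^nh_i^2(R_i\et,Q),\qquad
\gh^2(\gR\et,\sQ)=\inf_{Q\in\sQ}\gh^2(\gR\et,Q).
\]
For i.i.d.\ data with conditional law $R\et$, we put $h^2(R\et,\cdot)=\gh^2(\gR\et,\cdot)/n$.

Fix a $\sigma$-finite measure $\nu$ on $\sY$. A \emph{model} is a nonempty set of probability kernels $Q(w)=q(w,\cdot)\cdot\nu$, with $q:\sW\times\sY\to[0,\infty)$ measurable. The $R_i\et(w)$ need not be dominated by $\nu$. The main example comes from a one-parameter exponential family $R_\gamma=r_\gamma\cdot\nu$ with
\begin{equation}\label{family}
r_\gamma(y)=e^{u(\gamma)T(y)-\Lambda(\gamma)},\qquad\gamma\in I.
\end{equation}
Here $I$ is an interval with nonempty interior, $u$ is continuous and strictly monotone, $T$ is not $\nu$-a.e.\ constant, and $\Lambda$ normalizes the density. A measurable function $\bsg:\sW\to I$ defines the kernel $R_\bsg:w\mapsto R_{\bsg(w)}$. The parametrization is \emph{natural} if $u(\gamma)=\gamma$. Throughout, $\log_+=\max(\log,0)$.

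\section{Estimation by model selection}\label{estimation}

\subsection{Main assumption}
Let $\{\sQ_m,\ m\in\cM\}$ be an at most countable collection of models, with weights $\Delta(m)\ge0$ such that
\begin{equation}\label{kraft}
\sum_{m\in\cM}e^{-\Delta(m)}\le1 .
\end{equation}

\begin{ass}\label{models}
The set $\cM$ is the disjoint union of two sets $\cM_V$ and $\cM_C$, one of which may be empty.
\begin{enumerate}
\item[\textup{(V)}] For $m\in\cM_V$, $\sQ_m=\{R_\bsg,\ \bsg\in\Gamma_m\}$, where $\Gamma_m$ is an at most countable VC-subgraph class of measurable functions from $\sW$ to $I$, of dimension at most $V_m\ge1$. The family \eqref{family} does not depend on $m$.
\item[\textup{(C)}] For $m\in\cM_C$, $\sQ_m=\{Q_\theta,\ \theta\in\Theta_m\}$, where $\Theta_m$ is an open or closed convex subset of $\R^{d_m}$, $d_m\ge1$. The densities $q_\theta(x)$ are jointly measurable, and for every $x\in\sW\times\sY$ the map
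\[
\theta\mapsto\log q_\theta(x)\in[-\infty,\infty)
\]
is concave and upper semicontinuous. For every $w$, the map $\theta\mapsto Q_\theta(w)$ is continuous for $h$.
\end{enumerate}
\end{ass}

Condition (V) is the assumption of \citet{Chen}, stated for the countable classes on which her estimator is computed. We call the models in (C) \emph{concave}. If $\theta\mapsto q_\theta(x)$ is continuous for every $x$, then joint measurability holds, and so does continuity for $h$ by Scheff\'e's lemma. In that case only concavity has to be checked.

Let $I_0\subset I$ be an interval that is closed in $\R$, possibly $\R$ itself, and let $S$ be a linear space of measurable functions on $\sW$ of dimension $d\ge1$. Suppose that $\gamma\mapsto\log r_\gamma(y)$ is concave on $I_0$ for all $y$. This always holds in the natural parametrization. Then
\begin{equation}\label{linear}
\sQ(S)=\{R_\bsg,\ \bsg\in S,\ \bsg(\sW)\subset I_0\},
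\end{equation}
if nonempty, is a concave model with $d$ parameters.

\subsection{Model selection procedure}\label{procedure}
For each $m\in\cM_C$, fix a countable dense subset $\Theta_m^\circ$ of $\Theta_m$. Put $\Phi(\theta)=|\theta|^2$ if $\Theta_m$ is closed, and $\Phi(\theta)=|\theta|^2+1/\operatorname{dist}(\theta,\R^{d_m}\setminus\Theta_m)$ otherwise. On $\Theta_m$, this function is continuous and strictly convex, and its sublevel sets are compact. It therefore has a unique minimizer $\sigma(K)$ on every nonempty, convex and relatively closed $K\subset\Theta_m$.

Draw $U_1,\ldots,U_n$ i.i.d.\ uniform on $[0,1)$, independently of the data. For $s\in\{1,2,3\}$, define the fold $A_s=\{i:\ (s-1)/3\le U_i<s/3\}$. Steps 1--3 are run once for each $s$. All ties are broken according to enumerations fixed in advance.

\smallskip
\emph{Step 1: finite lists.} Let $m\in\cM_C$ and let $k\ge d_m$ be an integer. Cut $[(s-1)/3,s/3)$ into $7k$ intervals of equal length, and let the block $B_j$ consist of those $i$ for which $U_i$ lies in the $j$-th one. Set
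\[
L_j(\theta)=\prod_{i\in B_j}q_\theta(X_i),\qquad 1\le j\le7k,
\]
with the empty product equal to $1$. Let $\lambda=10^4$. The pilot estimator $\widehat\eta$ minimizes over $\eta\in\Theta_m^\circ$ the integer
\[
N(\eta)=\max_{\theta\in\Theta_m^\circ}\big|\{j:\ L_j(\theta)\ge\lambda L_j(\eta)\}\big|.
\]
For $x>0$, let $[x]$ be the largest integer power of $\lambda$ that does not exceed $x$, and let $[0]=0$. For $\varepsilon\in\{0,\lambda^{-1},1,\lambda\}^{7k}$, the set
\[
K(\varepsilon)=\big\{\theta\in\Theta_m:\ L_j(\theta)\ge\varepsilon_j[L_j(\widehat\eta)]\text{ for all }j\big\}
\]
is convex and relatively closed. The list $\cL_s(m,k)$ consists of the points $\sigma(K(\varepsilon))$ with $K(\varepsilon)\ne\varnothing$. It has at most $4^{7k}$ entries.

\smallskip
\emph{Step 2: candidates.} Each entry $\theta$ of each list $\cL_s(m,k)$ gives a candidate $c$, with density $q_c=q_\theta$ and weight $\omega(c)=\Delta(m)+11k$. If $\cM_V\neq\varnothing$, we add one more candidate, with weight $1$. It is the estimator of \citet[Section~3.2]{Chen} for the models in $\cM_V$, computed with the same penalty but with the sums over $i$ restricted to $A_s$. Since $4^7e^{-11}<1/3$,
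\begin{equation}\label{omega}
\sum_ce^{-\omega(c)}\le e^{-1}+\tfrac12\le1 .
\end{equation}

\smallskip
\emph{Step 3: selection.} We apply the penalized $\rho$-criterion to the candidates, using the other two folds. With the convention $0/0=0$, let
\begin{align*}
\gT(c,c')&=\sum_{i\notin A_s}\frac{\sqrt{q_{c'}(X_i)}-\sqrt{q_c(X_i)}}{\sqrt{q_{c'}(X_i)}+\sqrt{q_c(X_i)}},\\
\upsilon(c)&=\sup_{c'}\big\{\gT(c,c')-32\,\omega(c')\big\}+32\,\omega(c)\in[0,\infty).
\end{align*}
Choose $\widehat c$ with $\upsilon(\widehat c\,)\le\inf_c\upsilon(c)+1$, and call its kernel $\widehat Q_s$.

\smallskip
\emph{Step 4: combination.} For each $w$, take a pair among $\widehat Q_1(w),\widehat Q_2(w),\widehat Q_3(w)$ at the smallest Hellinger distance, and let $\widehat Q(w)$ be a member of that pair. We also define $\widetilde Q=\widehat Q_{\widehat s}$, where $A_{\widehat s}$ is the smallest fold.

\smallskip
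The kernel $\widetilde Q$ always belongs to one of the models. If all the models consist of kernels $R_\bsg$, then $\widehat Q=R_{\widehat\bsg}$ for a function $\widehat\bsg:\sW\to I$, which estimates the regression function.

\subsection{The performance of the estimator}
Define the complexity of a model by
\[
D(m)=\begin{cases}V_m\,\big(1+\log_+(n/V_m)\big),&m\in\cM_V,\\ d_m,&m\in\cM_C.\end{cases}
\]

\begin{thm}\label{main}
Let Assumption~\ref{models} and \eqref{kraft} hold. For all $\gR\et$, all laws $P_{W_1},\ldots,P_{W_n}$ and all $\xi>0$, with probability at least $1-e^{-\xi}$,
\begin{equation}\label{oracle}
\gh^2(\gR\et,\widehat Q)\le C\inf_{m\in\cM}\big\{\gh^2(\gR\et,\sQ_m)+D(m)+\Delta(m)+\xi\big\},
\end{equation}
where $C=2\times10^{11}$. If the $W_i$ have a common law, the same bound holds for $\widetilde Q$.
\end{thm}

The proof is given in Appendix~\ref{appA}. Weights with any finite sum $\Sigma=\sum_me^{-\Delta(m)}$ are handled by running the procedure with $\Delta+\log\Sigma$. This gives \eqref{oracle} with probability at least $1-\Sigma e^{-\xi}$. For $\cM_C=\varnothing$, it is the bound of \citet[Theorem~1]{Chen} up to the constant. For a model that satisfies both (V) and (C), such as \eqref{linear}, the term $d(1+\log_+(n/d))$ is replaced by $d$.

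For i.i.d.\ data, integrating in $\xi$ and using $D(m)\ge1$ yields
\begin{equation}\label{iid}
\E\,h^2(R\et,\widetilde Q)\le2C\inf_{m\in\cM}\Big\{h^2(R\et,\sQ_m)+\frac{D(m)+\Delta(m)}{n}\Big\}.
\end{equation}
Robustness is retained. For instance, if all but $N_0$ of the $R_i\et$ equal the same element of $\sQ_m$, the approximation error in \eqref{oracle} is at most $N_0$.

The improvement concerns the order of the bound. We have not optimized $C$, which is larger than the constants of \citet{Chen}, and the procedure is randomized and not computationally practical. Also, $\widehat Q$ is pieced together from three elements of the models. An estimator lying in one model is available when the $W_i$ have a common law (take $\widetilde Q$) and when their laws are known, as with a fixed design (project $\widehat Q$ approximately on the models, at the cost of a numerical factor). We do not provide one when these laws are both different and unknown.

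The heart of the proof is the following property of the lists.

\begin{prop}\label{list}
Let $m\in\cM_C$, $\ot\in\Theta_m^\circ$ and $s\in\{1,2,3\}$. Let $k\ge d_m$ be an integer with $k\ge1000\,\gh^2(\gR\et,Q_\ot)$. With probability at least $1-3e^{-k}$, the list $\cL_s(m,k)$ contains a point $\theta$ such that
\[
\sum_{i\notin A_s}h_i^2(Q_\theta,Q_\ot)\le250k .
\]
\end{prop}

The reason the logarithm disappears is the following. A convex program in $\R^d$ is determined by $d$ of its constraints. With one constraint per observation, a union bound over these subsets costs $\log\binom nd$. A product of log-concave functions is log-concave, so a whole block also gives a single convex constraint. With $7k$ blocks the cost is at most $\log\binom{7k}{k}\le3k$.

\section{Optimality of the complexity terms}\label{optimality}

In this section the data are i.i.d.\ and the model is correct. An estimator is any kernel built from the data, possibly with randomization and with knowledge of the law $P_W$ of the covariates.

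\begin{thm}\label{lower}
Fix a family \eqref{family} and two points $v_-<v_+$ in the interior of $I$. There is a constant $c>0$, depending only on these, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $3\le d\le n$ and $\sW=\R$. Let $\Gamma$ consist of the functions $(f\vee v_-)\wedge v_+$, where $f$ is a polynomial of degree less than $d$ with rational coefficients. For some $P_W$, every estimator $\check Q$ satisfies
\[
\sup_{\bsg\et\in\Gamma}\E\,h^2(R_{\bsg\et},\check Q)\ge c\,\frac dn\log\frac{en}{d}.
\]
\item Let $16\le d\le n$ and $\sW=\{1,\ldots,d\}$, and let the parametrization be natural. If $\Gamma$ consists of all functions from $\sW$ to $[v_-,v_+]$, the same statement holds with the lower bound $cd/n$.
\end{enumerate}
\end{thm}

The proof, in Appendix~\ref{appC}, uses standard tools. Part (ii) is classical, and part (i) adapts the argument of \citet{MN} for rich classes of classifiers. The class in (i) has VC dimension at most $d+1$, and the model in (ii) is concave. Hence neither line in the definition of $D(m)$ can be improved in order.

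In (i), the likelihood of each observation is a quasi-concave function of the coefficients of $f$, because $\gamma\mapsto r_\gamma(y)$ is unimodal. So quasi-concavity cannot replace concavity in (C). This is also why \eqref{linear} restricts the linear space, whereas \citet{Chen} truncates its elements.

Theorem~\ref{main} could not have been obtained by a finer analysis of the original procedure, which allows any near-minimizer of the $\rho$-criterion. The obstruction is the one known for empirical risk minimization in classification \citep{AO}.

\begin{prop}\label{rho}
Consider logistic regression, with the single model of polynomials of degree at most $2$ with rational coefficients. There are laws $P_W$ and functions $\bsg\et$ in the model, depending on $n$, for which the following holds with probability tending to $1$. The set of estimators allowed in \citet[Section~3.2]{Chen} contains a function $\bsg$ with $h^2(R_{\bsg\et},R_\bsg)\ge(\log n)/(3n)$.
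\end{prop}

\section{Adaptation to anisotropic Besov spaces}\label{besov}

From here to the end of Section~\ref{beyond}, the data are i.i.d. Let $\sW=[0,1]^d$ and let $I_0\subset I$ be an interval that is closed in $\R$.

\begin{ass}\label{param}
On $I_0$, the maps $\gamma\mapsto\log r_\gamma(y)$ are concave, and $h(R_\gamma,R_{\gamma'})\le\kappa|\gamma-\gamma'|$ for some $\kappa>0$.
\end{ass}

This holds with $I_0=\R$ for the mean of a Gaussian law, the logit of a Bernoulli law and the logarithm of the mean of an exponential law. It also holds for every naturally parametrized family when $I_0$ is a compact subset of the interior of $I$.

Let $\pi$ range over the partitions of $[0,1]^d$ into dyadic rectangles obtained by successive bisections, and let $r\in\N$. Denote by $S_{\pi,r}$ the space of functions that are polynomial on each cell of $\pi$, with degree at most $r$ in each variable. We use the models $\sQ(S_{\pi,r})$ and the weights $\Delta(\pi,r)=|\pi|\log(8d)+r+1$. For $\bsa\in(0,\infty)^d$, let $\overline\alpha$ be the harmonic mean of its coordinates. Let $\mathcal B(\bsa,p,R)$ be the set of continuous functions $[0,1]^d\to I_0$ whose seminorm in the anisotropic Besov space $B^\bsa_{p,p}$ is at most $R$.

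\begin{cor}\label{corbesov}
Under Assumption~\ref{param}, for every $P_W$ and all $R>0$, $0<p<\infty$ and $\bsa$ with $\overline\alpha/d>1/p$,
\[
\sup_{\bsg\et\in\mathcal B(\bsa,p,R)}\E\,h^2(R_{\bsg\et},\widetilde Q)\le C_{\kappa,d,\bsa,p}\Big(R^{\frac{2d}{d+2\overline\alpha}}\,n^{-\frac{2\overline\alpha}{d+2\overline\alpha}}+\frac1n\Big).
\]
\end{cor}

For these parametrizations and classes, this removes the factor $1+\log n$ from \citet[Corollary~1]{Chen}. When $I_0=\R$, no bound on $\bsg\et$ has to be known.

\section{Variable selection in exponential families}\label{variable}

Let $\sW\subset\R^p$, let the parametrization be natural, and let $I_0\subset I$ be an interval that is closed in $\R$. For logistic, Poisson and Gaussian regression one may take $I_0=\R$. For a nonempty $m\subset\{1,\ldots,p\}$, let $S_m$ be the span of the coordinate functions indexed by $m$. Let $\sQ_m=\sQ(S_m)$, keeping only the nonempty models. Put $l_m=1$ if $m=\{1,\ldots,|m|\}$ and $l_m=\log(ep/|m|)$ otherwise, and take $\Delta(m)=3|m|l_m$.

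\begin{cor}\label{corvar}
For every $R\et$ and every $P_W$,
\[
\E\,h^2(R\et,\widetilde Q)\le8C\inf_m\Big\{h^2(R\et,\sQ_m)+\frac{|m|\,l_m}{n}\Big\}.
\]
\end{cor}

Suppose that $R\et\in\sQ_m$ with $|m|=j\le n$. The risk is then at most of order $j/n$ for ordered selection and $(j/n)\log(ep/j)$ in general. The corresponding terms in \citet[Corollary~6]{Chen} are of order $(j/n)\log(en/j)$ and $(j/n)\log(e(p\vee n)/j)$.

\section{Beyond one-parameter families}\label{beyond}

For a single concave model $\sQ$ with $d$ parameters, \eqref{iid} reads
\[
\E\,h^2(R\et,\widetilde Q)\le2C\big\{h^2(R\et,\sQ)+d/n\big\}.
\]
This applies, for every law of the covariates, to the following models.
\begin{enumerate}[label=(\alph*)]
\item The densities $q_\theta(w,y)=\exp\{\langle\theta,T(w,y)\rangle-\Lambda_w(\theta)\}$, on any open convex set where all the normalizing functions $\Lambda_w$ are finite. This covers multinomial logistic regression. When $\sW$ is a single point, it covers density estimation in a $d$-dimensional exponential family.
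\item Binary regression with the probit or the complementary log-log link.
\item Linear regression with unknown scale and a given log-concave error density $f$, such as the Laplace, exponential or uniform one. Take the upper semicontinuous version of $f$ and $q_{(\beta,t)}(w,y)=t\,f(ty-\langle\beta,w\rangle)$ with $t>0$. Continuity for $h$ follows from that of translations and dilations in $L^2(\R)$.
\item Mixtures $\sum_{j\le d}\theta_jq_j$ of given conditional densities, with $\theta$ in the simplex. Without covariates, the rate $d/n$ for this model is due to \citet{CLMQZ}.
\end{enumerate}

\appendix

\section{Proofs of the main theorem and its corollaries}\label{appA}

Each random set $K$ to which we apply $\sigma$ has a jointly measurable graph. By the measurable projection theorem, $\inf_{K\cap F}\Phi$ is universally measurable for every closed $F$, and hence so is $\sigma(K)$. All other choices are made in countable sets. We work with completed probabilities and do not return to measurability.

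We use three elementary lemmas, proved in Appendix~\ref{appB}.

\begin{lem}\label{helly}
Let $(K_j)_{j\in J}$ be finitely many convex, relatively closed subsets of $\Theta_m$ with a common point, and let $d_m\le k\le|J|$. There is $J_0\subset J$ with $|J_0|=k$ and $\sigma(\bigcap_{j\in J_0}K_j)=\sigma(\bigcap_{j\in J}K_j)$.
\end{lem}

For a finite family $a=(a_j)$ of nonnegative numbers, put $\mathsf S_k(a)=\sum_{|J|=k}\prod_{j\in J}a_j$.

\begin{lem}\label{count}
We have $\mathsf S_k(a)\le(e\sum_ja_j/k)^k$. Moreover, let $(E_j)$ be finitely many independent events.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\P(E_j)\le a_j$ for all $j$, the probability that at least $k$ of them occur is at most $\mathsf S_k(a)$.
\item If $\P(E_j)\le a_j+b_j$ for all $j$, with $a_j,b_j\ge0$, the probability that at least $2k$ of them occur is at most $\mathsf S_k(a)+\mathsf S_k(b)$.
\end{enumerate}
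\end{lem}

The third lemma is a version of the usual bound for $\rho$-estimators on a countable set \citep{BB}. Write $\ell_s(Q)=\sum_{i\notin A_s}h_i^2(R_i\et,Q)$, and let $Q_c$ be the kernel of a candidate $c$.

\begin{lem}\label{select}
Condition on $U_1,\ldots,U_n$ and $(X_i)_{i\in A_s}$, and let $\overline c$ be one of the candidates for the fold $A_s$. For every $\zeta>0$, with conditional probability at least $1-e^{-\zeta}$,
\[
\ell_s(\widehat Q_s)\le48\,\ell_s(Q_{\overline c})+512\big(\omega(\overline c)+\zeta\big)+8 .
\]
\end{lem}

\subsection{Proof of Proposition~\ref{list}}
Put $H_j=\sum_{i\in B_j}h_i^2(R_i\et,Q_\ot)$. Whatever the blocks, $\sum_jH_j\le k/1000$. We shall also use $\binom{7k}{k}\le(7e)^k\le e^{3k}$.

\smallskip
\emph{Bounds for one block.} Condition on $U=(U_1,\ldots,U_n)$. The vectors $(X_i)_{i\in B_j}$, $1\le j\le 7k$, are then independent. Let $P_j$ be the law of the $j$-th one, and let $\overline P_j=\bigotimes_{i\in B_j}(Q_\ot\cdot P_{W_i})$. The squared Hellinger distance is subadditive over products, so $h^2(P_j,\overline P_j)\le H_j$. For every event $E$, the triangle inequality in $L^2$ gives $P_j(E)^{1/2}\le\overline P_j(E)^{1/2}+\sqrt2\,h(P_j,\overline P_j)$. Hence $P_j(E)\le2\overline P_j(E)+4H_j$.

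With respect to $\bigotimes_{i\in B_j}(P_{W_i}\otimes\nu)$, each $L_j(\theta)$ is a probability density, and $L_j(\ot)$ is that of $\overline P_j$. Fix $\theta\in\Theta_m$. We have $L_j(\ot)\le L_j(\theta)/\lambda$ on the first event below, and $L_j(\ot)\le(\lambda L_j(\theta)L_j(\ot))^{1/2}$ on the second. Integrating these inequalities, we obtain
\begin{align}
P_j\big(L_j(\theta)\ge\lambda L_j(\ot)\big)&\le2/\lambda+4H_j,\label{one}\\
P_j\big(L_j(\theta)\ge L_j(\ot)/\lambda\big)&\le200\prod_{i\in B_j}\big(1-h_i^2(Q_\theta,Q_\ot)\big)+4H_j.\label{two}
\end{align}

\smallskip
\emph{Claim 1. Let $C_j=\{\theta\in\Theta_m:\ L_j(\theta)\ge\lambda L_j(\ot)\}$. With probability at least $1-e^{-k}$, no point belongs to $2k$ of the sets $C_j$.}

These sets are convex and relatively closed. Suppose that $2k$ of them have a common point. By Lemma~\ref{helly}, there is a set $J_0$ of $k$ indices such that $\theta_0=\sigma(\bigcap_{j\in J_0}C_j)$ is defined and belongs to at least $k$ sets $C_j$ with $j\notin J_0$.

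Fix $J_0$, and condition on $U$ and on the observations in the blocks indexed by $J_0$. This determines whether $\theta_0$ is defined, and its value. The $6k$ events $\{\theta_0\in C_j\}$, $j\notin J_0$, are conditionally independent. By \eqref{one}, their probabilities sum to at most
\[
12k/\lambda+4k/1000=0.0052\,k\le e^{-5}k .
\]
By Lemma~\ref{count}(i), at least $k$ of them occur with probability at most $e^{-4k}$. A union bound over $J_0$ proves the claim.

\smallskip
\emph{Claim 2. Let $K_j=\{\theta\in\Theta_m:\ L_j(\theta)\ge[L_j(\ot)]\}$ and $\theta_J=\sigma(\bigcap_{j\in J}K_j)$. With probability at least $1-2e^{-k}$, every $J$ with $|J|=3k$ satisfies
\begin{equation}\label{good}
\sum_{i\notin A_s}h_i^2(Q_{\theta_J},Q_\ot)\le250k .
\end{equation}}

Every $K_j$ contains $\ot$, so $\theta_J$ is always defined. For $|J_0|=k$, let $G$ be the set of indices $i$ outside $\bigcup_{j\in J_0}B_j$, and put
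\[
\delta_i=h_i^2(Q_{\theta_{J_0}},Q_\ot),\qquad Z=\sum_{i\in G}\delta_i .
\]
Let $F(J_0)$ be the event that $Z>250k$ and that $\theta_{J_0}$ belongs to at least $2k$ sets $K_j$ with $j\notin J_0$. The set $G$ contains every $i\notin A_s$. So if \eqref{good} fails for some $J$, Lemma~\ref{helly} shows that $F(J_0)$ occurs for some $J_0\subset J$. It suffices to prove that $\P(F(J_0))\le2e^{-4k}$ for each fixed $J_0$.

Let $\cF$ be the $\sigma$-algebra generated by the sets $B_j$, $j\in J_0$, and by the observations in them. It determines $\theta_{J_0}$, $G$, the $\delta_i$ and $Z$. Given $\cF$, the variables $U_i$ and $X_i$, $i\in G$, are all independent. Each $X_i$ keeps its law. Each $U_i$ is uniform on the complement of $k$ intervals of length $1/(21k)$, a set of measure $20/21$. Thus each $i\in G$ falls in the union of $k$ prescribed blocks outside $J_0$ with probability $1/20$.

Given $\cF$ and $U$, the events $\{\theta_{J_0}\in K_j\}$, $j\notin J_0$, are independent. Since $[x]\ge x/\lambda$, inequality \eqref{two} bounds their probabilities by $a_j+b_j$, where
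\[
a_j=200\prod_{i\in B_j}(1-\delta_i),\qquad b_j=4H_j .
\]
By Lemma~\ref{count}(ii),
\[
\P\big(F(J_0)\mid\cF,U\big)\le\big(\mathsf S_k(a)+\mathsf S_k(b)\big)\mathbf 1_{\{Z>250k\}}.
\]
We have $\mathsf S_k(b)\le(4e/1000)^k\le e^{-4k}$. The blocks are disjoint and $\log200<5.3$, so
\[
\E\big(\mathsf S_k(a)\mid\cF\big)=\binom{6k}{k}200^k\prod_{i\in G}\Big(1-\frac{\delta_i}{20}\Big)\le\exp\Big(3k+5.3k-\frac Z{20}\Big).
\]
This is at most $e^{-4k}$ when $Z>250k$, which proves the claim.

\smallskip
\emph{Conclusion.} Suppose that the events of both claims hold. Claim 1 gives $N(\ot)<2k$. As $\ot\in\Theta_m^\circ$, we also have $N(\widehat\eta)<2k$. Take $\theta=\widehat\eta$ in the definition of $N(\ot)$, and $\theta=\ot$ in that of $N(\widehat\eta)$. We find that all but at most $4k$ indices $j$ satisfy
\[
L_j(\widehat\eta)<\lambda L_j(\ot)\quad\text{and}\quad L_j(\ot)<\lambda L_j(\widehat\eta).
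\]
Let $J$ be a set of $3k$ such indices. For $j\in J$, both likelihoods are positive and their logarithms in base $\lambda$ differ by less than $1$. Hence $[L_j(\ot)]=\varepsilon_j[L_j(\widehat\eta)]$ for some $\varepsilon_j\in\{\lambda^{-1},1,\lambda\}$. Put $\varepsilon_j=0$ for $j\notin J$. Then $K(\varepsilon)=\bigcap_{j\in J}K_j$, so $\theta_J\in\cL_s(m,k)$. By Claim 2, this point satisfies \eqref{good}.\qed

\subsection{Proof of Theorem~\ref{main}}
Choose $m$ such that
\[
M=\gh^2(\gR\et,\sQ_m)+D(m)+\Delta(m)+\xi
\]
is at most twice the infimum in \eqref{oracle}. Note that $M\ge1+\xi$. Put $\zeta=\xi+3$. We first show that for each $s$,
\begin{equation}\label{fold}
\P\big(\ell_s(\widehat Q_s)>6\times10^9M\big)\le4e^{-\zeta}.
\end{equation}

\emph{The case $m\in\cM_C$.} By dominated convergence, $\theta\mapsto\gh^2(\gR\et,Q_\theta)$ is continuous. So there is $\ot\in\Theta_m^\circ$ with $H:=\gh^2(\gR\et,Q_\ot)\le\gh^2(\gR\et,\sQ_m)+10^{-3}$. Let $k=\lceil d_m+1000H+\zeta\rceil$, so that $k\le1000M$. By Proposition~\ref{list}, with probability at least $1-3e^{-\zeta}$ there is a candidate $\overline c$ with
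\[
\ell_s(Q_{\overline c})\le2H+500k\le501k,\qquad\omega(\overline c)=\Delta(m)+11k .
\]
Whether such a candidate exists, and which one comes first, depends only on $U$ and $(X_i)_{i\in A_s}$. Outside a further event of probability at most $e^{-\zeta}$, Lemma~\ref{select} gives
\[
\ell_s(\widehat Q_s)\le48\cdot501k+512\big(\Delta(m)+12k\big)+8\le4\times10^7M .
\]

\emph{The case $m\in\cM_V$.} We use \citet[Theorem~1]{Chen}. It applies to any $n$ independent pairs and any models satisfying (V) and \eqref{kraft}. It states that, with probability at least $1-e^{-\zeta}$, the loss of her estimator is at most
\[
149.8\,\gh^2(\gR\et,\sQ_m)+5013.2\Big\{\frac{10^3V_m}{4.7}\Big(9.11+\log_+\frac n{V_m}\Big)+\Delta(m)+1.49+\zeta\Big\}
\]
for every $m$. This is at most $10^7\{\gh^2(\gR\et,\sQ_m)+D(m)+\Delta(m)+\zeta\}$.

We apply it to a modified sample. Add a point $*$ to $\sW$, fix $\gamma_0\in I$, and extend all functions in the classes of (V) by $\bsg(*)=\gamma_0$. The VC dimensions do not change, because a point $(*,t)$ lies in all the subgraphs or in none. Let $X_i'=X_i$ if $i\in A_s$. Otherwise let $X_i'=(*,Y_i')$, where the $Y_i'$ are drawn independently from $R_{\gamma_0}$.

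Without conditioning on $U$, the $X_i'$ are independent. The $i$-th covariate has law $\frac13P_{W_i}+\frac23\delta_*$. The conditional law of the response is $R_i\et(w)$ at $w\in\sW$ and $R_{\gamma_0}$ at $*$. So the loss of $R_\bsg$ for this sample is $\frac13\gh^2(\gR\et,R_\bsg)$. At the point $*$ all likelihood ratios equal $1$ and contribute $0$ to the $\rho$-criterion. Chen's estimator for the sample $(X_i')$ is therefore the extra candidate $\overline c$ of Step 2. With probability at least $1-e^{-\zeta}$,
\[
\ell_s(Q_{\overline c})\le\gh^2(\gR\et,Q_{\overline c})\le3\times10^7(M+3)\le1.2\times10^8M .
\]
Since $\omega(\overline c)=1$, Lemma~\ref{select} gives \eqref{fold} in this case too.

\smallskip
\emph{Combining the folds.} Since $12e^{-\zeta}\le e^{-\xi}$, with probability at least $1-e^{-\xi}$ we have $\ell_s(\widehat Q_s)\le6\times10^9M$ for all three values of $s$. We work on this event.

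Fix $i$ and $w$. Let $A_s$ and $A_t$ be the two folds that do not contain $i$. Let $\rho_s$ and $\rho_t$ be the Hellinger distances from $R_i\et(w)$ to $\widehat Q_s(w)$ and $\widehat Q_t(w)$. The pair of indices chosen in Step 4 contains $s$ or $t$, say $s$. As it is a closest pair,
\[
h\big(\widehat Q(w),\widehat Q_s(w)\big)\le h\big(\widehat Q_s(w),\widehat Q_t(w)\big)\le\rho_s+\rho_t .
\]
Hence $h^2(R_i\et(w),\widehat Q(w))\le(2\rho_s+\rho_t)^2\le5(\rho_s^2+\rho_t^2)$. Integrating with respect to $P_{W_i}$ and summing over $i$, we get
\[
\gh^2(\gR\et,\widehat Q)\le5\sum_{s=1}^3\ell_s(\widehat Q_s)\le9\times10^{10}M .
\]
This proves \eqref{oracle}.

Finally, let the $W_i$ have a common law, and pick $\overline Q\in\sQ_m$ with $\gh^2(\gR\et,\overline Q)\le M$. The quantity $h_i(\widetilde Q,\overline Q)$ does not depend on $i$, and $|A_{\widehat s}|\le n/3$. Therefore
\[
\sum_{i=1}^nh_i^2(\widetilde Q,\overline Q)\le\frac32\sum_{i\notin A_{\widehat s}}h_i^2(\widetilde Q,\overline Q)\le3\ell_{\widehat s}(\widetilde Q)+3M .
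\]
It follows that $\gh^2(\gR\et,\widetilde Q)\le6\ell_{\widehat s}(\widetilde Q)+8M\le9\times10^{10}M$.\qed

\subsection{Proof of Corollary~\ref{corbesov}}
A partition with $j$ cells is described by a binary tree with $j$ leaves and a direction at each inner node. There are at most $(4d)^j$ of these, so \eqref{kraft} holds.

Let $r=\lceil\max_j\alpha_j\rceil$. Below, $C'$ denotes constants depending only on $\kappa,d,\bsa,p$. We use \citet[Proposition~2 and Theorem~1]{Aka} for the supremum norm; the partitions there are built by successive bisections. For $\bsg\et\in\mathcal B(\bsa,p,R)$ and $l\in\N$, these results give a partition $\pi$ and a function $f\in S_{\pi,r}$ with
\[
|\pi|\le C'2^{ld},\qquad\|f-\bsg\et\|_\infty\le\delta:=C'R\,2^{-l\overline\alpha}.
\]
The function $f$ takes values in the $\delta$-enlargement of $I_0$. Some affine map sends this enlargement onto $I_0$ and moves each of its points by at most $\delta$. Composing $f$ with it gives an element of $S_{\pi,r}$ with values in $I_0$, within $2\delta$ of $\bsg\et$. The dimension of $S_{\pi,r}$ is $(r+1)^d|\pi|$. By Assumption~\ref{param} and \eqref{iid}, the risk is at most $C'(R^22^{-2l\overline\alpha}+2^{ld}/n)$. Take the smallest $l\ge0$ with $2^{l(d+2\overline\alpha)}\ge nR^2$.\qed

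\subsection{Proof of Corollary~\ref{corvar}}
Since $\binom pj\le(ep/j)^j$ and $ep/j\ge e$, we have $\sum_me^{-\Delta(m)}\le\sum_{j\ge1}(e^{-3j}+e^{-2j})\le1$. The model $\sQ_m$ is parametrized by a closed convex subset of $\R^{|m|}$ and is concave. So $D(m)+\Delta(m)\le4|m|l_m$, and \eqref{iid} applies.\qed

\section{Proofs of lemmas}\label{appB}

\subsection{Proof of Lemma~\ref{helly}}
Let $\theta=\sigma(\bigcap_{j\in J}K_j)$ and $O=\{\theta'\in\Theta_m:\ \Phi(\theta')<\Phi(\theta)\}$. The convex sets $O$ and $K_j$, $j\in J$, have no common point. By Helly's theorem, some subfamily of at most $d_m+1$ of them has no common point. This subfamily includes $O$, because all the $K_j$ contain $\theta$. Extend the indices of its other members to a set $J_0\subset J$ of size $k$. Then $\bigcap_{j\in J_0}K_j$ contains $\theta$ and misses $O$, so $\theta$ is the minimizer of $\Phi$ on it.\qed

\subsection{Proof of Lemma~\ref{count}}
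The first bound follows from $k!\,\mathsf S_k(a)\le(\sum_ja_j)^k$ and $k!\ge(k/e)^k$. Part (i) is a union bound. For (ii), we may assume that $E_j=\{t_j\le\P(E_j)\}$, where the $t_j$ are independent and uniform on $[0,1]$. If $2k$ of the $E_j$ occur, then $k$ of the events $\{t_j\le a_j\}$ occur, or $k$ of the events $\{a_j<t_j\le a_j+b_j\}$ do. Apply (i) to each family.\qed

\subsection{Proof of Lemma~\ref{select}}
Fix a candidate $c$ and an index $i\notin A_s$. Write the $i$-th term of $\gT(\overline c,c)$ as $\phi(X_i)$, and let $x=h_i^2(R_i\et,Q_{\overline c})$ and $y=h_i^2(R_i\et,Q_c)$.

Let $\mu$ be the sum of $P_{W_i}\otimes\nu$ and of the part of the law of $X_i$ that is singular with respect to it. Let $f$, $a$ and $b$ be the square roots of the $\mu$-densities of the law of $X_i$, of $Q_{\overline c}\cdot P_{W_i}$ and of $Q_c\cdot P_{W_i}$. We take $a=b=0$ on a $P_{W_i}\otimes\nu$-null set carrying the singular part, and $a^2=q_{\overline c}$, $b^2=q_c$ elsewhere. With $g=(a+b)/2$, we have $|\phi|\le1$ and $2g\phi=b-a$ everywhere. In $L^2(\mu)$, both $\|f-g\|$ and $\|b-a\|/2$ are at most $(\sqrt x+\sqrt y)/\sqrt2$. From $f^2=2gf-g^2+(f-g)^2$ we get
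\begin{align*}
\E\,\phi(X_i)&=\int(b-a)f\,d\mu-\frac14\int(b^2-a^2)\,d\mu+\int\phi\,(f-g)^2d\mu\\
&\le x-y+\tfrac12(\sqrt x+\sqrt y)^2\le\tfrac52x-\tfrac14y .
\end{align*}
Moreover, $\E\,\phi^2(X_i)\le(\|\phi g\|+\|f-g\|)^2\le4(x+y)$. Since $e^t\le1+t+t^2$ for $|t|\le1$,
\[
\E\,e^{\phi(X_i)/32}\le\exp\big\{(3x-y/8)/32\big\}.
\]
Multiply over $i\notin A_s$, apply Markov's inequality, and sum over $c$ using \eqref{omega}. With probability at least $1-e^{-\zeta}$, all candidates $c$ satisfy
\[
\gT(\overline c,c)\le3\ell_s(Q_{\overline c})-\ell_s(Q_c)/8+32\big(\omega(c)+\zeta\big).
\]
Put $\beta=3\ell_s(Q_{\overline c})+32(\omega(\overline c)+\zeta)$. On this event $\upsilon(\overline c)\le\beta$. By the antisymmetry of $\gT$,
\[
\upsilon(\widehat c\,)\ge-\gT(\overline c,\widehat c\,)-32\,\omega(\overline c)+32\,\omega(\widehat c\,)\ge\ell_s(\widehat Q_s)/8-\beta .
\]
As $\upsilon(\widehat c\,)\le\upsilon(\overline c)+1$, we obtain $\ell_s(\widehat Q_s)\le16\beta+8$.\qed

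\section{Proofs of the lower bounds}\label{appC}

\subsection{Proof of Theorem~\ref{lower}}
Let $g\ge1$ and $b\ge16$ be integers. Let $P_W$ be uniform on $\{1,\ldots,gb\}$, and split this set into $g$ groups of size $b$. Fix $v\in(v_-,v_+]$. Put $\rho=h(R_v,R_{v_-})>0$, and let $K<\infty$ be the Kullback--Leibler divergence of $R_v$ from $R_{v_-}$. For $z=(z_1,\ldots,z_g)$ with $z_t$ in the $t$-th group, let $\bsg_z$ equal $v$ at $z_1,\ldots,z_g$ and $v_-$ at the other points. We claim that
\begin{equation}\label{fano}
4nK\le gb\log b\quad\Longrightarrow\quad\max_z\E\,h^2(R_{\bsg_z},\check Q)\ge\frac{\rho^2}{4b}.
\end{equation}

Draw $z$ uniformly. Let $\check z_t$ be a value of $z_t$ that minimizes the sum of $h^2(R_{\bsg_z(w)},\check Q(w))$ over the points $w$ of the $t$-th group. Two values of $z_t$ give kernels whose squared distances sum to $2\rho^2$ on this group. So if $\check z_t\ne z_t$, the triangle inequality shows that the sum at the true $z_t$ is at least $\rho^2/2$.

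Condition on the other coordinates of $z$, and take as reference the law of the sample when the parameter is $v_-$ on the whole $t$-th group. For each value of $z_t$, the divergence of the law of the sample from this reference is $nK/(gb)\le\frac14\log b$. Also $\log2\le\frac14\log b$. Fano's inequality gives $\P(\check z_t\ne z_t)\ge1/2$. Each point has mass $1/(gb)$, so summing over $t$ proves \eqref{fano}.

(i) Take $v=v_+$ and let $g$ be the integer part of $(d-1)/2$, so that $d/4\le g\le d$. Choose integers $a\ge v_+$ and $a'\ge a-v_-$. The polynomial $a-a'\prod_t(w-z_t)^2$ has degree $2g<d$, and its truncation equals $\bsg_z$ on the support of $P_W$. Put
\[
x=n/g,\qquad l=\log(ex),\qquad\beta=\max(16,8K),\qquad b=\lceil\beta x/l\rceil .
\]
Since $x\ge l\ge1$, we have $16\le b\le2\beta x/l$. Moreover $\log b\ge\log16+l-1-\log l\ge l/2$. Hence $b\log b\ge\beta x/2\ge4Kx$, and \eqref{fano} gives the lower bound
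\[
\frac{\rho^2}{8\beta}\,\frac gn\log\frac{en}g\ge\frac{\rho^2}{32\beta}\,\frac dn\log\frac{en}d .
\]

(ii) Take $b=16$, let $g$ be the integer part of $d/16$, and let $v=v_-+\delta\sqrt{g/n}$. On $[v_-,v_+]$, the function $\Lambda''$ lies between two positive constants. So $K$ and $\rho^2$ both lie between positive constant multiples of $\delta^2g/n$. For $\delta>0$ small enough, depending only on the family and on $v_\pm$, we have $v\le v_+$ and \eqref{fano} applies. Since $g\ge d/32$, this gives the result.\qed

\subsection{Proof of Proposition~\ref{rho}}
With a single model, the criterion of \citet{Chen} is
\[
\upsilon(\bsg)=\sup_{\bsg'}\sum_{i=1}^n\psi\Big(\sqrt{r_{\bsg'(W_i)}(Y_i)/r_{\bsg(W_i)}(Y_i)}\Big)\ge0,\qquad\psi(t)=\frac{t-1}{t+1}.
\]
Any $\bsg$ with $\upsilon(\bsg)\le\inf\upsilon+1$ is allowed. Let $\bsg\et\equiv-n$ and let $P_W$ be uniform on $\{1,\ldots,b\}$, with $b=\lceil2n/\log n\rceil$. Then $n\sim\frac12b\log b$. By the coupon collector theorem, with probability tending to $1$ some $w_0\in\{1,\ldots,b\}$ is not observed. With probability at least $1-ne^{-n}$, all the $Y_i$ vanish.

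On these two events, let $\bsg(w)=n-2n(w-w_0)^2$. Then $\bsg(W_i)\le-n$ for all $i$, so every likelihood ratio in $\upsilon(\bsg)$ is at most $1+e^{-n}$. Thus $\upsilon(\bsg)\le ne^{-n}\le1$, and $\bsg$ is allowed. Its loss is at least $h^2(R_{-n},R_n)/b\sim(\log n)/(2n)$.\qed

\end{document}
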